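\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\title{On partial ovoids of symplectic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct partial ovoids of the symplectic quadrangle $W(3,q)$ of size $q^{5/3}$ when $q$ is a cube, $\Omega(q^{3/2})$ when $q$ is a prime, and $\Omega(q^{4/3})$ for every $q$. In odd characteristic the largest known exponent was $3/2$, and no exponent above $1$ was known for non-square $q$. We also obtain new lower bounds in high rank.
\end{abstract}

\maketitle

\section{Introduction}

An old problem in finite geometry asks how many points of $\mathrm{PG}(3,q)$ one can choose so that no two are orthogonal with respect to a non-degenerate alternating form. Such sets are the {\it partial ovoids} of the generalized quadrangle $W(3,q)$. Dually, they are the partial spreads of the parabolic quadric $Q(4,q)$. On points with coordinates $(1,x,y,z)$, the form can be written as
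\begin{equation}\label{form}
D\big((x,y,z),(x',y',z')\big)=z-z'+xy'-x'y.
\end{equation}
We call a subset of $\F_q^3$ {\it separated} if $D$ is non-zero on every pair of its distinct points. A separated set gives a partial ovoid of the same size.

For even $q$ the maximum is $q^2+1$, attained by ovoids, whereas for odd $q$ there are no ovoids; see \cite{pt}. In the odd case Tallini \cite{tallini} proved the upper bound $q^2-q+1$, and the known examples are far smaller. The largest are due to Ceria, De Beule, Pavese and Smaldore \cite{cdps}, and have size $(1/3+o(1))q^{3/2}$ when $q$ is an odd square not divisible by $3$. For the remaining odd $q$, and in particular for primes, the constructions recorded in \cite{cdps} have size linear in $q$. General results on graphs with sparse neighborhoods \cite{aks} raise this only to $\Omega(q\log q)$.

This leaves two basic questions about odd $q$. Can the exponent exceed $3/2$? Is there a polynomial gain over the linear bound for every $q$, including those without useful subfields? We show that the answer to both is yes.

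\begin{theorem}\label{cube}
If $q$ is the cube of a prime power, then $W(3,q)$ has a partial ovoid of size $q^{5/3}$. If $q$ is the square of a prime power, then it has one of size $q^{3/2}$.
\end{theorem}

The idea comes from the construction of skew corner-free sets by Pohoata and Zakharov \cite{pz}. They use the fact that the equation of the Hermitian unital, restricted to a tangent line, becomes a norm, which vanishes only at the point of tangency. In the model $\Tr(z)=N(x)$ of the unital over $\F_{r^2}$, this reads
\begin{equation}\label{unital}
\Tr\big(z-z'-\overline{x'}(x-x')\big)=N(x-x').
\end{equation}
We would like an identity of this kind with $D$ on the left. Since $D$ changes sign when the two points are exchanged, the norm on the right should have odd degree, and we show in Section 2 that degree three works. The expansion of the cubic norm that we use also underlies Cossidente's partial ovoid of size $r^3+1$ in $W(7,r)$ \cite{cossidente} (see also \cite{pavese}), and the construction in \cite{cdps} starts from a twisted cubic. The new point is to constrain only the trace of $z$, as in \eqref{unital}. This turns $r^3$ points of $W(7,r)$ into $r^5$ points of $W(3,r^3)$.

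The second step in \cite{pz} is to move the configuration to another ring, by writing it in digits inside a box small enough to prevent wrap-around. In Section 3 we do this in a way that respects the form $D$, which removes the need for subfields.

\begin{theorem}\label{all}
For every prime $p$, the quadrangle $W(3,p)$ has a partial ovoid of size at least $p^{3/2}/23$. For every prime power $q$, the quadrangle $W(3,q)$ has a partial ovoid of size at least $q^{4/3}/23$.
\end{theorem}

Our digit construction is a version for the Heisenberg group of Ruzsa's construction of sets without square differences \cite{ruzsa}. Hunter, Pohoata, Verstra\"ete and Zhang \cite{hpvz} used Ruzsa's sets to imitate the unital over prime fields, and Pohoata \cite{pohoata} improved on this using the positivity of the trace form of a totally real field. The antisymmetry of $D$ rules out a direct use of such positivity. We work instead at the prime $2$, where signs disappear: our partial ovoids of $W(3,p)$ are all built from an ovoid of $W(3,2)$.

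We do not improve Tallini's upper bound, so the true order of magnitude for odd $q$ remains open. As in \cite{cdps}, the lower bounds carry over to the Hermitian quadrangle $H(4,q^2)$ with an extra factor of $q^2$. For odd $q$ this gives partial ovoids of size $\Omega(q^{10/3})$ in general, $\Omega(q^{7/2})$ for primes and $q^{11/3}$ for cubes. We include the short deduction at the end of Section 3.

The digit construction also applies to the symplectic space $W(2n-1,q)$, whose partial ovoids are the sets of pairwise non-orthogonal points of $\mathrm{PG}(2n-1,q)$. For $q=p$ prime, these correspond to sets of pairwise non-commuting elements in an extraspecial group of order $p^{2n+1}$, as studied in \cite{chin}. For fixed $n$ and large $p$, the earlier constructions we are aware of have size $p^{O(\log n)}$, while the standard upper bound is $p^n+1$. In Section 4 we show that the exponent grows like a power of $n$.

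\begin{theorem}\label{rank}
There is an absolute constant $c>0$ such that, for every $n\geq 2$ and every prime $p\geq n^6$, the space $W(2n-1,p)$ has a partial ovoid of size at least $p^{\,cn^{1/3}/\log n}$.
\end{theorem}

\section{Proof of Theorem 1.1}

Write $q=r^k$ with $k\in\{2,3\}$, and let $\Tr:\F_q\to\F_r$ be the trace. We construct a separated set of size $q^2/r$, which equals $q^{5/3}$ for $k=3$ and $q^{3/2}$ for $k=2$.

Let $N(a)=a^{1+r+r^2}$ and $T(a)=a+a^r+a^{r^2}$ be the norm and trace from $\F_{r^3}$ to $\F_r$. Multiplying out $(a-b)(a^r-b^r)(a^{r^2}-b^{r^2})$ gives
\begin{equation}\label{norm}
N(a-b)=N(a)-N(b)+T\big(ab^{r+r^2}\big)-T\big(ba^{r+r^2}\big).
\end{equation}
Fix an injective $\F_r$-linear map $\iota:\F_q\to\F_{r^3}$. The trace form of $\F_q$ over $\F_r$ is non-degenerate, so for each $x\in\F_q$ there is a unique $x^{\#}\in\F_q$ such that
$$
\Tr(wx^{\#})=T\big(\iota(w)\,\iota(x)^{r+r^2}\big)\qquad\text{for all } w\in\F_q.
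$$
When $k=3$ one can take $\iota$ to be the identity, and then $x^{\#}=x^{r+r^2}$. Define
$$
S=\left\{(x,x^{\#},z):~x,z\in\F_q,~\Tr(z)=N(\iota(x))\right\}.
$$
Every fiber of the trace has $q/r$ elements, so $|S|=q^2/r$.

Take two points $P=(x,x^{\#},z)$ and $P'=(w,w^{\#},z')$ of $S$. Applying \eqref{norm} with $a=\iota(x)$ and $b=\iota(w)$, we find
$$
\Tr D(P,P')=N(\iota(x))-N(\iota(w))+\Tr(xw^{\#})-\Tr(wx^{\#})=N(\iota(x-w)).
$$
This is the analogue of \eqref{unital} we were looking for. If $D(P,P')=0$, then the norm on the right vanishes, and so $x=w$. In that case $D(P,P')=z-z'$, so also $z=z'$. Hence $S$ is separated. \qed

\section{Proof of Theorem 1.2}

We set up the digit construction in every dimension, since we will need it again in Section 4. Let $R$ be either $\Z$ or $\F_p[t]$. By a {\it modulus} we mean a positive integer in the first case and a monic polynomial in the second. For a modulus $M$, let $B(M)$ be the usual set of representatives of $R/(M)$, namely $\{0,\ldots,M-1\}$ or the set of polynomials of degree less than $\deg M$. In both cases $B(1)=\{0\}$, and for any two moduli $\pi$ and $M$ we have
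\begin{equation}\label{digits}
B(\pi)+\pi B(M)=B(\pi M),\qquad |B(\pi)|\,|B(M)|=|B(\pi M)|.
\end{equation}

Fix $h\geq 1$. For $v=(x,y)$ and $v'=(x',y')$ in $R^h\times R^h$ and $z,z'\in R$, put
$$
\omega(v,v')=x\cdot y'-x'\cdot y,\qquad D\big((v,z),(v',z')\big)=z-z'+\omega(v,v').
$$
For $h=1$ this is \eqref{form}. A subset of $R^{2h+1}$ is {\it separated modulo $M$} if $D(P,P')\not\equiv 0\pmod M$ for all of its distinct points $P,P'$.

\begin{lemma}\label{lift}
Let $\pi_1,\ldots,\pi_s$ be moduli, not necessarily distinct, with product $M$. For each $i$, let $A_i\subset B(\pi_i)^{2h+1}$ be separated modulo $\pi_i$. Then there is a set $S\subset B(M)^{2h}\times B(M^2)$ which is separated modulo $M^2$ and has size
$$|S|=|B(M)|\prod_{i=1}^s|A_i|.$$
\end{lemma}

\begin{proof}
We use induction on $s$, taking $S=\{0\}$ for $s=0$. Suppose that $S$ has been constructed for $M$, and let $A\subset B(\pi)^{2h+1}$ be separated modulo $\pi$. To each triple consisting of $(a,b)\in A$, $j\in B(\pi)$ and $(v,z)\in S$, where $a,v\in R^{2h}$, we assign the point
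$$
P=\big(a+\pi v,\ b+\pi j+\pi\,\omega(a,v)+\pi^2z\big).
$$
By \eqref{digits}, its first $2h$ coordinates lie in $B(\pi M)$. Let $P'$ be the point assigned to a different triple $(a',b')$, $j'$, $(v',z')$. We claim that $D(P,P')\not\equiv 0\pmod{\pi^2M^2}$.

If $(a,b)\neq(a',b')$, then $D(P,P')\equiv D((a,b),(a',b'))\not\equiv0\pmod\pi$. So assume that $(a,b)=(a',b')$. Since
$$
\omega(a+\pi v,a+\pi v')=-\pi\,\omega(a,v-v')+\pi^2\omega(v,v'),
$$
the terms involving $a$ cancel, leaving
$$
D(P,P')=\pi(j-j')+\pi^2D\big((v,z),(v',z')\big).
$$
If $j\neq j'$, this is non-zero modulo $\pi^2$. If $j=j'$, then $(v,z)\neq(v',z')$, and it is non-zero modulo $\pi^2M^2$ because $S$ is separated modulo $M^2$. This proves the claim.

Finally, replace the last coordinate of each point by its representative in $B(\pi^2M^2)$. This does not change $D$ modulo $\pi^2M^2$. As $D(P,P)=0$, the claim also shows that different triples give different points. We have therefore obtained $|A|\,|B(\pi)|\,|S|$ points, which is the required number by \eqref{digits}.
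\end{proof}

For the rest of this section $h=1$. We begin with a prime $p$ and take $R=\Z$. The set
$$
A=\{(0,0,0),\ (1,0,1),\ (0,1,1),\ (1,1,1)\}
$$
is separated modulo $2$, since $D=\pm1$ on each of its six pairs. (It is the graph of the norm form $x^2+xy+y^2$ of $\F_4$ over $\F_2$.) Let $m\geq0$ be the largest integer with $2\cdot4^m\leq p$, and apply Lemma \ref{lift} with $m$ copies of the modulus $2$ and of the set $A$. We get a set $S$ of $2^m\cdot4^m=8^m$ integer points with $0\leq x,y<2^m$ and $0\leq z<4^m$, separated modulo $4^m$. Any two distinct points of $S$ satisfy
$$
0<|D(P,P')|\leq|z-z'|+|xy'-x'y|<2\cdot4^m\leq p.
$$
Thus $S$ reduces modulo $p$ to a separated subset of $\F_p^3$ of the same size. Since $4^m>p/8$, this size is
\begin{equation}\label{prime}
8^m>(p/8)^{3/2}>p^{3/2}/23.
\end{equation}

Now let $q=p^k$ be arbitrary. If $k$ is even, Section 2 already gives a separated set of size $q^{3/2}$. So assume that $k=2m-1$, and write $m=3s+e$ with $e\in\{0,1,2\}$. This time we take $R=\F_p[t]$. As moduli we use $s$ copies of an irreducible cubic and, if $e>0$, one irreducible polynomial of degree $e$. Their product $M$ has degree $m$.

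The residue field of the cubic is $\F_{p^3}$, over which Section 2 gives a separated set of size $p^5$. Over $\F_{p^e}$ we have a separated set of size at least $p^{3e/2}/23$, by \eqref{prime} if $e=1$ and by Section 2 if $e=2$. Lemma \ref{lift} then gives a set $S$, separated modulo $M^2$, with
$$
|S|\geq p^{\,m+5s+3e/2}/23,
$$
whose points satisfy $\deg x,\deg y\leq m-1$ and $\deg z\leq 2m-1$.

By the pigeonhole principle, there is a subset $S'\subset S$ of size at least $|S|/p$ on which the coefficient of $t^{2m-1}$ in $z$ is constant. For distinct $P,P'\in S'$, the polynomial $D(P,P')$ is non-zero and has degree at most $2m-2<k$. Reducing modulo an irreducible polynomial of degree $k$ therefore turns $S'$ into a separated subset of $\F_q^3$ of the same size. It remains to note that
$$
m-1+5s+\frac{3e}{2}=\frac{4k}{3}+\frac{2-e}{6}\geq\frac{4k}{3},
$$
so that $|S'|\geq q^{4/3}/23$. \qed

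\medskip

Let us also deduce the bounds for $H(4,q^2)$ stated in the introduction. Let $q$ be odd, let $\nu\in\F_q$ be a non-square, and write $\F_{q^2}=\F_q(\theta)$ with $\theta^2=\nu$, so that $\bar\theta=-\theta$. We use the non-degenerate Hermitian form
$$
H(u,w)=u_0\bar w_4+u_4\bar w_0+u_1\bar w_1+u_2\bar w_2-\nu u_3\bar w_3.
$$
Let $S\subset\F_q^3$ be separated, and put $Q(x,y,a,b)=x^2-\nu y^2+a^2-\nu b^2$. To each $P=(x,y,z)\in S$ and $a,b\in\F_q$ assign the vector
$$
u=\big(1,\ x+\theta y,\ a,\ b,\ -\tfrac12Q(x,y,a,b)-\theta z\big).
$$
For two such vectors,
$$
H(u,u')=-\tfrac12Q(x-x',y-y',a-a',b-b')-\theta D(P,P').
$$
In particular they are all isotropic. If $H(u,u')=0$, then the coefficient of $\theta$ gives $P=P'$, and then $(a-a')^2=\nu(b-b')^2$ gives $(a,b)=(a',b')$. So these vectors represent $q^2|S|$ pairwise non-orthogonal points of $H(4,q^2)$.

\section{Proof of Theorem 1.3}

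A non-isotropic line is a partial ovoid with $p+1$ points, so by decreasing $c$ we may assume that $n$ is large. Put $h=n-1$. As before, $D$ is the value of a non-degenerate alternating form on the vectors $(1,v,z)\in\F_p^{2n}$. It is thus enough to find a large subset of $\Z^{2h+1}$ which is separated modulo $p$. We first find a set of exponential size for a modulus of polynomial size, and then apply Lemma \ref{lift}. The first step combines two standard devices: comparing binary strings at their first difference, and reducing the dimension with random signs.

Let $d=\lfloor c_0h^{1/3}\rfloor$, where $c_0>0$ is a small absolute constant. For every binary string $w$ of length less than $d$, choose $g_w\in\{-1,1\}^h$ independently and uniformly at random. For $u\in\{0,1\}^d$, define $v(u)=(x(u),y(u))$ by
$$
x(u)=\sum_{w:\ w1\text{ is a prefix of }u}g_w,\qquad y(u)=\sum_{w:\ w0\text{ is a prefix of }u}g_w.
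$$
Fix $u\neq u'$, named so that $u$ has a $1$ in the first position where they differ. Then
$$
\omega(v(u),v(u'))=\sum_{i=1}^hX_i,\qquad X_i=x_i(u)y_i(u')-x_i(u')y_i(u),
$$
and the $X_i$ are independent. There is exactly one $w$ for which $w1$ is a prefix of $u$ and $w0$ is a prefix of $u'$, and there is none with the roles of $u$ and $u'$ reversed. Hence $\E X_i=1$.

A sum $Y$ of at most $d$ independent signs satisfies $\E\exp(Y^2/(4d))\leq\sqrt2$, since its even moments are at most those of a Gaussian of variance $d$. Now $|X_i|$ is at most half the sum of four such squares $Y^2$, so H\"older's inequality gives
$$
\E\exp\big(|X_i-1|/(8d)\big)\leq e^{1/8}\sqrt2<2.
$$
Bernstein's inequality \cite[Theorem 2.8.1]{vershynin} states that independent mean zero variables $Z_1,\ldots,Z_h$ with $\E\exp(|Z_i|/K)\leq2$ satisfy
$$
\mathbb{P}\big(|Z_1+\cdots+Z_h|\geq\lambda\big)\leq2\exp\left(-c_1\min\left\{\frac{\lambda^2}{hK^2},\frac{\lambda}{K}\right\}\right)
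$$
for all $\lambda\geq0$, where $c_1>0$ is absolute. Taking $Z_i=X_i-1$, $K=8d$ and $\lambda=h$, we see that $\omega(v(u),v(u'))=0$ with probability at most $2\exp(-c_1h/(64d^2))$. If $c_0$ is small enough, this is less than $4^{-d}$. By the union bound, we can therefore fix the vectors $g_w$ so that
$$
0<|\omega(v(u),v(u'))|\leq2hd^2<h^2\qquad\text{for all }u\neq u'.
$$

Put $\pi=h^2$. Reducing the points $(v(u),0)$ modulo $\pi$ gives a set $A\subset B(\pi)^{2h+1}$ of size $2^d$ which is separated modulo $\pi$. Let $s$ be the largest integer with $\pi^{2s+1}\leq p$. Since $p\geq n^6>\pi^3$, we have $s\geq1$, and so $p<\pi^{2s+3}\leq\pi^{5s}$. Lemma \ref{lift}, applied to $s$ copies of $\pi$ and $A$, gives a set $S$ whose distinct points satisfy
$$
0<|D(P,P')|<(h+1)\pi^{2s}\leq p.
$$
Thus $S$ is separated modulo $p$, and
$$
|S|\geq2^{ds}\geq p^{\,d/(10\log_2h)}.
$$
As $d$ has order $n^{1/3}$, this proves the theorem. \qed

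\begin{thebibliography}{99}

\bibitem{aks}
N. Alon, M. Krivelevich and B. Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser. B \textbf{77} (1999), 73--82.

\bibitem{cdps}
M. Ceria, J. De Beule, F. Pavese and V. Smaldore, \emph{On large partial ovoids of symplectic and Hermitian polar spaces}, J. Combin. Des. \textbf{31} (2023), 5--22.

\bibitem{chin}
A. Y. M. Chin, \emph{On non-commuting sets in an extraspecial $p$-group}, J. Group Theory \textbf{8} (2005), 189--194.

\bibitem{cossidente}
A. Cossidente, \emph{On twisted tensor product group embeddings and the spin representation of symplectic groups: the case $q$ odd}, ISRN Geometry (2011).

\bibitem{hpvz}
Z. Hunter, C. Pohoata, J. Verstra\"ete and S. Zhang, \emph{Large point-line matchings and small Nikodym sets}, arXiv:2601.19879.

\bibitem{pavese}
F. Pavese, \emph{$(r,s)$-sets from Desarguesian ovoids}, arXiv:2605.22289.

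\bibitem{pt}
S. E. Payne and J. A. Thas, \emph{Finite generalized quadrangles}, 2nd ed., European Mathematical Society, 2009.

\bibitem{pohoata}
C. Pohoata, \emph{The sharp exponent for the minimal distance problem}, arXiv:2607.20422.

\bibitem{pz}
C. Pohoata and D. Zakharov, \emph{On skew corner-free sets}, arXiv preprint, 2024.

\bibitem{ruzsa}
I. Z. Ruzsa, \emph{Difference sets without squares}, Period. Math. Hungar. \textbf{15} (1984), 205--209.

\bibitem{tallini}
G. Tallini, \emph{Blocking sets with respect to planes in $\mathrm{PG}(3,q)$ and maximal spreads of a nonsingular quadric in $\mathrm{PG}(4,q)$}, Mitt. Math. Sem. Giessen \textbf{201} (1991), 141--147.

\bibitem{vershynin}
R. Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
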